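\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bool}{Bool}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Hom}{\mathrm H}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\dbr}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[The finite presentation theorem]{Cartesian closed varieties and full groups:\\ the finite presentation theorem}
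\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ample groupoid with compact unit space determines a cartesian closed variety, and its topological full group is the automorphism group of the free algebra on one generator. We determine, for every purely infinite groupoid, when this group is finitely presented: just when the compact open bisections form a finitely presented monoid and the first two homology groups of the group are finitely generated. The condition on the monoid by itself says that the commutator subgroup has a finitely presented central extension. If the groupoid is generated by an inverse monoid with a finite monoid presentation, the same condition says that the variety is finitely based. We apply this to products of groupoids and to the boundaries of Artin monoids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

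Building on work of Johnstone~\cite{J90}, Garner~\cite{G1} classified the cartesian closed varieties: each non-degenerate one consists of the sets acted on compatibly by a Boolean algebra and a monoid. In~\cite{G2} he found among them a variety $\V$ for each ample groupoid $G$ with compact unit space, and proposed that properties of $G$ be matched with syntactic and semantic properties of $\V$. One of the first things to ask about a variety is whether it is \emph{finitely based}. In this paper we take up that question, and solve the finiteness problem in group theory to which it leads.

The group concerned is the automorphism group $\Gamma$ of the free $\V$-algebra on one generator, which is the \emph{topological full group} of $G$. For J\'onsson--Tarski algebras it is Thompson's group $V$, and Higman~\cite{Hig} used this description to give finite presentations of $V$ and its relatives. Finite presentations have since been found for groups built from self-similar groups~\cite{Scott,N18}, higher-dimensional Thompson groups~\cite{Brin}, shifts of finite type~\cite{M15} and contracting rational similarity groups~\cite{BBMZ}. Farley and Hughes~\cite{FH} and Li~\cite{Li2} give broad sufficient conditions, and Zaremsky~\cite{Zar} gives an exact criterion for twisted Brin--Thompson groups. Each of these results depends on extra structure, such as a subdivision rule or a Garside family. Finite \emph{generation} has a general theory, due to Nekrashevych~\cite{N19}, but we know of no necessary and sufficient condition for finite presentation that reaches beyond particular families.

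Most of the groupoids just mentioned are \emph{purely infinite}, meaning that each clopen set of units contains two disjoint copies of itself. Our first main result (Theorem~\ref{thm:main}) gives such a condition for all purely infinite groupoids.

\begin{Thm*}
Let $G$ be a purely infinite ample groupoid with compact unit space, let $S$ be its monoid of compact open bisections, and let $\Gamma$ be its topological full group. The commutator subgroup $\Gamma'$ has a finitely presented central extension if, and only if, $S$ is finitely presented as a monoid. A group $\Lambda$ with $\Gamma'\leqslant\Lambda\leqslant\Gamma$ is finitely presented if, and only if, $S$ is finitely presented as a monoid and $\Hom_1(\Lambda)$ and $\Hom_2(\Lambda)$ are finitely generated.
\end{Thm*}

We do not assume $G$ to be Hausdorff, effective or minimal. The homological conditions hold in any finitely presented group, and for minimal $G$ they can be checked in groupoid homology by work of Li~\cite{Li3}. The theorem is a counterpart of the result of Krsti\'c and McCool~\cite{KM} that the Steinberg groups of a finitely presented ring are finitely presented. Read from groups to monoids, it contains the recent theorem of Cirpons, Elliott, Levine and Mitchell~\cite{CELM} that the inverse Higman--Thompson monoids are finitely presented.

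To use the theorem we need a way of recognising when $S$ is finitely presented, and this brings us back to $\V$. Call $S$ \emph{finitely covered} if, as a Boolean inverse monoid, it is generated by the image of an inverse monoid that has a finite monoid presentation. This is usually easy to check, because the covering monoid may be much freer than $S$. Our second main result (Theorems~\ref{thm:basis} and~\ref{thm:main}) is:

\begin{Thm*}
Suppose that $S$ is finitely covered. Then $\V$ is finitely based if, and only if, $S$ is finitely presented as a Boolean inverse monoid. When $G$ is purely infinite, this happens if, and only if, $\Gamma'$ has a finitely presented central extension.
\end{Thm*}

When $\V$ is a topos, taking a product with the Cuntz groupoid $\mathfrak O_2$ removes both pure infiniteness and the central extension from the statement (Corollary~\ref{cor:topos}):

\begin{Thm*}
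If $S$ is finitely covered and $\V$ is a topos, then $\V$ is finitely based if, and only if, the topological full group of $G\times\mathfrak O_2$ is finitely presented.
\end{Thm*}

As a sample application we show that the boundary groupoid of every finitely generated, irreducible, non-spherical Artin monoid has a finitely presented full group (Theorem~\ref{thm:artin}).

The difficulty in the proofs is that a group given by finitely many of the relations of $\Gamma$ has no evident space to act on. In it, the clopen sets need not even commute with each other, and a derivation of one commutation relation may pass through others not yet known. We get round this by working with double cosets, which can be multiplied whether or not anything commutes. This multiplication is the \emph{train} construction of Ismagilov and Olshanski, developed by Neretin~\cite{Ner}; a similar completion appears in reversible computing~\cite{HK}. A monoid derivation can be carried out in the train, and we then rebuild the missing space from subgroups (Sections~\ref{sec:trains} and~\ref{sec:reversible}). Section~\ref{sec:varieties} draws the consequences for varieties, and Section~\ref{sec:groups} those for groups.

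We should be clear about two things that we do not prove. First, we do not know whether a purely infinite $S$ with a finitely based variety must be finitely covered, so that hypothesis stays in the second theorem; the first theorem does not need it. Second, our results on $\Gamma$ itself use pure infiniteness, and say nothing about amenable finitely presented simple groups such as the one in~\cite{OAI}.

\section{Background}

\subsection{Conventions}
We write $\N=\{0,1,2,\dots\}$, and $\Sigma$ for the group of finitary permutations of $\N$, with transpositions $\sigma^{ij}$. Maps are composed from right to left. The monoid of partial bijections of a set $Z$ is $\I(Z)$. A finitary variety is \emph{finitely based} if its algebraic theory is presented by finitely many operations and identities. In that case every finite generating set of operations has a finite set of defining identities.

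\subsection{Ample groupoids and their varieties}
Throughout, $G$ is an ample groupoid whose unit space $X$ is a non-empty Stone space, and $S$ is its Boolean inverse monoid of compact open bisections. Every non-degenerate Boolean inverse monoid arises in this way~\cite{LL}. We write $s^*$ for the inverse of $s\in S$, and put $\dom s=s^*s$ and $\ran s=ss^*$. Idempotents are identified with clopen subsets of $X$, and $e^c$ is the complement of $e$. The group of units of $S$ is the \emph{topological full group} $\Gamma$.

We call $X\times\{i\}$ the $i$th \emph{sheet} of $X\times\N$. A \emph{$G$-map} from a compact open $U\subseteq X\times\N$ to $X\times\N$ is given by a finite partition of $U$ into pieces $\dom s_k\times\{i_k\}$, with $s_k\in S$, together with target sheets $j_k$. Two such data are identified when they agree on a common refinement. A $G$-map is an \emph{embedding} if the sets $\ran s_k\times\{j_k\}$ are disjoint, and it \emph{fixes} a clopen set if it restricts there to the identity $G$-map. These notions are expressed in terms of $S$ alone, and so are functorial for homomorphisms of Boolean inverse monoids.

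\begin{Defn}[Variety of a groupoid]
The finitary algebraic theory $\mathbb T_S$ has as its $n$-ary operations the $G$-maps $X\to X\times\{0,\dots,n-1\}$, with substitution given by composition. We write $\V_S$ for its variety of models.
\end{Defn}

This theory is hyperaffine--unary, with the clopen subsets of $X$ as its Boolean algebra and the $G$-maps $X\to X$ as its unary operations. So $\V_S$ is cartesian closed by~\cite[Theorem~5.5]{G1}, and by~\cite{G2} it is a topos just when $G$ is minimal. The invertible unary operations form the group $\Gamma$, which is therefore isomorphic to the automorphism group of the free algebra on one generator.

\subsection{Presentations}
Boolean inverse monoids, with the monoid homomorphisms that preserve $0$ and orthogonal joins, form a variety of algebras~\cite{Weh}. So we may speak of their presentations, and each inverse monoid $T$ has a universal monoid homomorphism to a Boolean inverse monoid $\Bool(T)$.

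\begin{Defn}[Finite cover]
A \emph{finite cover} of $S$ is an inverse monoid $T$, finitely presented as a monoid, with a monoid homomorphism $T\to S$ whose image generates $S$ as a Boolean inverse monoid. We call $S$ \emph{finitely covered} if it has one.
\end{Defn}

It matters that $T$ is presented as a monoid, so that the commutation of idempotents has to be derived. For instance, free inverse monoids of positive rank are not finitely presented in this sense~\cite{Sch}. Given a finite cover $T$, the Boolean inverse monoid $S$ is finitely presented just when it is the quotient of $\Bool(T)$ by finitely many relations.

\begin{Lemma}\label{lem:additive}
If $S$ is finitely presented as a monoid, then it is finitely covered and finitely presented as a Boolean inverse monoid.
\end{Lemma}
\begin{proof}
Take $T=S$. Let $\theta\colon S\to S_0$ be the universal monoid homomorphism to a Boolean inverse monoid for which $\theta(0)=0$ and
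\[\theta(e)\vee\theta(e^c)=1\]
whenever $e=t^*t$ for one of finitely many monoid generators $t$. If the displayed equation holds for some idempotent $e$, and $t$ is a generator, then it holds for $f=t^*et$. Indeed, $t^*e^ct$ and $(t^*t)^c$ lie below $f^c$, while $\theta(f)\vee\theta(t^*e^ct)=\theta(t^*t)$. By induction it holds for every idempotent. For orthogonal $s_1,s_2$ and $e=\dom s_1$ we now get $\theta(s_1\vee s_2)=\theta(s_1\vee s_2)(\theta e\vee\theta e^c)=\theta s_1\vee\theta s_2$. So $\theta$ is a homomorphism of Boolean inverse monoids, and is inverse to the projection $S_0\to S$.
\end{proof}

\subsection{The stable full group}
Let $\Gamma_\infty$ be the group of invertible $G$-maps of $X\times\N$ that fix all but finitely many sheets. It contains $\Sigma$, permuting the sheets, and $\Gamma$, acting on sheet $0$. For $s\in S$ and $i\neq j$, let $\tau(s)^{ij}$ be the involution that carries $\dom s\times\{j\}$ to $\ran s\times\{i\}$ by $s$, and fixes everything outside these two sets.

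The \emph{corner} of $g\in\Gamma_\infty$ is the element of $S$ describing the part of $g$ that starts and ends in sheet $0$. For example, $\tau(s)^{01}\sigma^{01}$ has corner $s$. If sheet $0$ is the only sheet moved by both $g$ and $k$, then the corner of $gk$ is the product of the corners.

A \emph{generating family} is a set $\A$ with an involution $*$ and a $*$-preserving map to $S$ whose image generates $S$ as a Boolean inverse monoid. A \emph{word} is then a formal product of \emph{letters} $\sigma^{ij}$ and $\tau_t^{ij}$, where $t\in\A$ and $i\neq j$. It has a value in $\Gamma_\infty$, obtained by reading $\tau_t^{ij}$ as $\tau(t)^{ij}$. Its inverse is the reversed word. The $3$-cycles in the next proof come from~\cite{N19}.

\begin{Lemma}\label{lem:words}
Fix a generating family.
\begin{enumerate}[(i)]
\item If $J\subseteq\N$ is infinite and $a,b\colon U\to X\times J$ are embeddings, then $wa=b$ for some word $w$ with all its indices in $J$.
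\item Every element of $S$ is the corner of a word. If words $w_1,w_2$ have the same corner, then $w_2^{-1}hw_1$ fixes sheet $0$ for some word $h$ not using the index $0$.
\item Every element of $\Gamma'$ is the value of a word.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i) we may take $J=\N$. Let $\bar\Delta$ consist of the elements of $\Gamma_\infty$ that agree with some word on any prescribed finite set of sheets. This is a subgroup containing $\Sigma$. The set $S_0=\{s:\tau(s)^{01}\in\bar\Delta\}$ contains $1$ and the generators, and is closed under $*$. Since $\tau(s\vee t)^{01}=\tau(s)^{01}\tau(t)^{01}$ for orthogonal $s$ and $t$, it is closed under orthogonal joins and differences.

To see that it is closed under products, let $s,t\in S_0$ and $e=s^*stt^*$. For $m\geqslant2$, the square of $\tau(s)^{0m}\tau(t)^{m1}$ cyclically permutes three copies of $e$, namely $\ran(st)\times\{0\}$, $\dom(st)\times\{1\}$ and $e\times\{m\}$, and fixes the rest. The cycles for $m$ and $m+1$ generate an alternating group on four copies, which contains $\tau(st)^{01}\tau(e)^{m,m+1}$. As $m$ is arbitrary, $st\in S_0$. Hence $S_0=S$.

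If $a$ and $b$ land in disjoint sets of sheets, the involution exchanging them is a product of elements $\tau(s)^{ij}$, and so lies in $\bar\Delta$. In general we pass from $a$ to $b$ through a third embedding into unused sheets.

The first claim of (ii) follows from (i). For the second, apply (i) with $J=\N\setminus\{0\}$ to the restrictions of $w_1$ and $w_2$ to the part of sheet $0$ that they move off it.

For (iii), let $g_1,g_2\in\Gamma$. By (i) there are words with values $g_1h_1$ and $g_2h_2$, where $h_1$ and $h_2$ fix sheet $0$. After renaming indices, $h_1$ and $h_2$ move disjoint sets of sheets, and the commutator of the two words is then $[g_1,g_2]$.
\end{proof}

\section{Sheeted groups and their trains}\label{sec:trains}

In this section we isolate the structure that $\Gamma_\infty$ shares with the groups defined by only some of its relations.

\subsection{Sheeted groups}
Let $E$ be a group with a homomorphism from $\Sigma$, which we suppress from the notation. A finite set $I\subseteq\N$ \emph{supports} $x\in E$ if $x$ commutes with every permutation that fixes $I$ pointwise. As in any nominal set~\cite[Chapter~2]{Pitts}, an element with a finite support has a least one, $\supp x$. Moreover $i\notin\supp x$ just when $x$ commutes with $\sigma^{ib}$ for some, and then every, $b\notin\supp x\cup\{i\}$.

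\begin{Defn}[Sheeted group]
We call $E$ \emph{sheeted} if every element has a finite support, and elements with disjoint supports commute.
\end{Defn}

The group $\Gamma_\infty$ is sheeted, the support of an element being the set of sheets it does not fix. Other examples will come from the following criterion.

\begin{Lemma}\label{lem:sheeted}
Let $E$ be generated by $\Sigma$ and a set $Y$ of elements supported by $\{0,1\}$. If $Y$ commutes elementwise with its conjugate by $\sigma^{02}\sigma^{13}$, then $E$ is sheeted.
\end{Lemma}
\begin{proof}
Each $x\in E$ is a product of transpositions and of conjugates $y^{ij}$ of elements of $Y^{\pm1}$, and is supported by the indices that occur. Two such products with no index in common commute. By conjugating with a permutation that fixes $\supp x$, we can make the indices outside $\supp x$ avoid any given finite set. So elements with disjoint supports can be written with no index in common.
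\end{proof}

For the rest of this section, $E$ is sheeted. We put
\[H=\{x\in E:0\notin\supp x\}.\]
This is a subgroup containing the permutations that fix $0$. If $b\notin\supp x\cup\{0\}$, then $\sigma^{0b}x\sigma^{0b}\in H$. Hence $E$ is generated by $H$ and $\sigma^{01}$.

We say that $x$ is \emph{fresh} for $y$, and write $x\fr y$, if $\supp x\cap\supp y\subseteq\{0\}$. An element of $H$ commutes with everything fresh for it. A \emph{copy} of $x$ is a conjugate by a permutation fixing $0$. Given finitely many elements, $x$ has a copy fresh for them all. Any two such copies are conjugate by a permutation that fixes $0$ and the supports of the given elements.

\subsection{The train}

\begin{Defn}[Train]
The \emph{train} $\Tr(E)$ is the set of double cosets $[g]=HgH$, with
\[[g][k]=[gk]\quad\text{for }g\fr k,\qquad [g]^*=[g^{-1}].\]
For $s\in\Tr(E)$ and $x\in E$, we write $s\cdot x$ for the $H$-conjugacy class of $gxg^{-1}$, where $g\in s$ and $g\fr x$.
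\end{Defn}

\begin{Lemma}
These formulae make $\Tr(E)$ a monoid with involution, acting on the set of $H$-conjugacy classes in $E$.
\end{Lemma}
\begin{proof}
Let $g\fr k$. Replacing either element by another fresh copy changes $gk$ and $gkg^{-1}$ by $H$-conjugation. So when $g$ is replaced by $h_1gh_2$, with $h_1,h_2\in H$, we may take $k$ fresh for $h_1$ and $h_2$ as well. Then $gk$ becomes $h_1gkh_2$, and $gkg^{-1}$ is conjugated by $h_1$. In the same way we may change $k$ within its double coset or its $H$-conjugacy class. The axioms follow on taking mutually fresh representatives.
\end{proof}

We call $x$ and $y$ \emph{orthogonal}, and write $x\perp y$, if mutually fresh copies of them commute. By the same reasoning this depends only on their $H$-conjugacy classes, and
\begin{equation}\label{eq:adjoint}
s\cdot x\perp y\iff x\perp s^*\cdot y.
\end{equation}
A \emph{region} is a subgroup of $E$ containing $H$. The set $C^\perp$ of elements orthogonal to everything in a subset $C$ is a region, and $E^\perp=\{\sigma^{01}\}^\perp=H$. If a region $C$ is generated by a set $Y$, then $s\cdot C$ lies in the region generated by $s\cdot Y$. These facts follow by choosing a representative fresh for all the factors of a product.

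\subsection{The partial action}
For $s\in\Tr(E)$, let $D(s)$ be the set of $x\in E$ such that
\[gxg^{-1}\fr g\quad\text{for some }g\in s\text{ with }g\fr x,\]
and for such $x$ put $\rho(s)x=gxg^{-1}$. Informally, $D(s)$ consists of the elements that pass through $s$ without leaking onto the auxiliary sheets of $g$.

\begin{Lemma}\label{lem:rho}
Neither the displayed condition nor $\rho(s)x$ depends on the choice of $g$. The set $D(s)$ is a region, $\rho(s)$ fixes $H$ pointwise, and $\supp\rho(s)x\subseteq\supp x\cup\{0\}$. Finally, $\rho\colon\Tr(E)\to\I(E)$ is a monoid homomorphism with $\rho(s^*)=\rho(s)^{-1}$.
\end{Lemma}
\begin{proof}
Let $g\fr x$ and $y=gxg^{-1}$. Since $\supp y\subseteq\supp g\cup\supp x$, we have $y\fr g$ just when $\supp y\subseteq\supp x\cup\{0\}$. Suppose this is so. Then $y$ is unchanged when $g$ is replaced by another copy fresh for $x$. Any representative of $s$ has a copy of the form $h_1g_1h_2$, where $h_1,h_2\in H$, the element $g_1$ is a copy of $g$, and all three are fresh for $x$. This copy conjugates $x$ to $h_1yh_1^{-1}=y$, which proves independence. The second sentence now follows, and the condition is visibly symmetric under exchanging $(g,x)$ with $(g^{-1},y)$.

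For products, take mutually fresh $g\in s$, $k\in t$ and $x$, and put $y=kxk^{-1}$ and $z=gyg^{-1}$. If $x\in D(t)$ and $y\in D(s)$, then $\supp z\subseteq\supp x\cup\{0\}$. Conversely, this inclusion gives $z\fr g$, and also $y=g^{-1}zg\fr k$. So $\rho(st)=\rho(s)\rho(t)$.
\end{proof}

\section{Reversible bases}\label{sec:reversible}

In this section we prove the result on which everything else rests. It says that a finite cover lets us derive the relations of $\Gamma_\infty$, up to central elements, from finitely many of them.

\begin{Defn}[Realisation, reversible basis]
Let $\A$ be a finite set with an involution $*$. A \emph{realisation} of $\A$ is a sheeted group $E$ with elements $\tau_t$, for $t\in\A$, that are supported by $\{0,1\}$ and satisfy $\tau_t^2=1$ and $\sigma^{01}\tau_t\sigma^{01}=\tau_{t^*}$. Words have values in $E$, where $\tau_t^{ij}$ is the conjugate of $\tau_t$ by any permutation taking $0,1$ to $i,j$.

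A \emph{reversible basis} for $S$ comprises a finite generating family and finitely many equations between words, true in $\Gamma_\infty$, with the following property. In any realisation satisfying these equations, every word that fixes sheet $0$ in $\Gamma_\infty$ has its value in $H$.
\end{Defn}

By renaming indices, the same property holds for every other sheet. Note that the assertion $i\notin\supp w$ is itself an equation between words: it says that $w$ commutes with $\sigma^{ib}$ for an unused index $b$. In syntactic terms, a reversible basis is one from which we can reason without duplicating or discarding variables.

Our main task is to recover a space from a realisation.

\begin{Prop}\label{prop:space}
Let $T$ be an inverse monoid, generated as a monoid by a finite set $\A=\A^*$. Let $E$ be a realisation of $\A$ such that:
\begin{enumerate}[(a)]
\item $t\mapsto[\tau_t\sigma^{01}]$ extends to a monoid homomorphism $j\colon T\to\Tr(E)$;
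\item $\tau_t\in D(j(t^*))$ for every $t\in\A$.
\end{enumerate}
Then there is a homomorphism $T\to\I(Z)$, for some set $Z$, such that a word has its value in $H$ just when its induced action on $Z\times\N$ fixes $Z\times\{0\}$ pointwise.
\end{Prop}

We prove this in stages. The homomorphism $j$ preserves $*$, as it does so on generators. We drop it from the notation and write $t\cdot x$, $D(t)$ and $\rho(t)$ for $t\in T$. By Lemma~\ref{lem:rho}, $D(t)=D(t^*t)$, and $\rho(e)$ is the identity of $D(e)$ when $e$ is idempotent.

\begin{Lemma}\label{lem:sharp}
For every $t\in T$ we have $t\cdot E\subseteq D(t^*)$.
\end{Lemma}
\begin{proof}
For $t\in\A$ and large $b$, the class $t\cdot x$ contains $\tau_t^{0b}(\sigma^{0b}x\sigma^{0b})\tau_t^{0b}$, which lies in $D(t^*)$ by (b). Now suppose the claim holds for $t$ and $u$, and let $y\in tu\cdot x$. Then $y\in D(t^*)$. Since idempotents of $T$ commute, $t^*tu=uu^*t^*tu$, and so
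\[\rho(t^*)y\in t^*tu\cdot x\subseteq u\cdot E\subseteq D(u^*).\]
Hence $y\in D(u^*t^*)$.
\end{proof}

Thus each idempotent $e\in T$ retracts $E$ onto $D(e)$. Although $T$ need not have complements, the train supplies a retraction onto $D(e)^\perp$. Let $\bar e$ be the double coset containing the class $e\cdot\sigma^{01}$. This class consists of involutions, so $\bar e^*=\bar e$.

\begin{Lemma}\label{lem:complement}
Let $e$ and $f$ be idempotents of $T$.
\begin{enumerate}[(i)]
\item $\sigma^{01}$ lies in the product set $D(e)D(e)^\perp$.
\item $\bar e\cdot E\subseteq D(e)^\perp$, and $\bar e$ fixes the class of each element of $D(e)^\perp$.
\item Both $e$ and $\bar e$ carry each of $D(f)$ and $D(f)^\perp$ into itself.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\sigma=\sigma^{01}$, and choose $g\in j(e)$ fresh for $\sigma$. The involution $w=g\sigma g^{-1}$ represents $\bar e$, and lies in $D(e)$ by Lemma~\ref{lem:sharp}. Since $\rho(e)$ is the identity of $D(e)$, we have $g\in D(e)^\perp$. As $\sigma g^{-1}\sigma\in H$, the element $v=w\sigma=g(\sigma g^{-1}\sigma)$ also lies in $D(e)^\perp$. Now $\sigma=wv$, which proves (i).

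If $x$ is fresh for $g$ and $\sigma$, then $wxw^{-1}=v(\sigma x\sigma)v^{-1}\in D(e)^\perp$. If moreover $x\in D(e)^\perp$, then $x$ commutes with $w$. This proves (ii).

For (iii), if $x\in D(f)$ then $e\cdot x=ef\cdot x=fe\cdot x\subseteq D(f)$. By~\eqref{eq:adjoint}, $e$ preserves $D(f)^\perp$ too. Next use (i) to write $\sigma=xy$ with $x\in D(f)$ and $y\in D(f)^\perp$, and take $g$ fresh for $x$ and $y$. By what we have just shown, $w=x_1y_1$ with $x_1\in D(f)$ and $y_1\in D(f)^\perp$. For $z\in D(f)$ fresh for $x_1$ and $y_1$, we get $wzw^{-1}=x_1zx_1^{-1}\in D(f)$. So $\bar e$ preserves $D(f)$, and by~\eqref{eq:adjoint} it preserves $D(f)^\perp$.
\end{proof}

\begin{Lemma}\label{lem:atoms}
For idempotents $e_1,\dots,e_n\in T$, the group $E$ is generated by the regions $C_1\cap\dots\cap C_n$ in which each $C_i$ is $D(e_i)$ or $D(e_i)^\perp$.
\end{Lemma}
\begin{proof}
Suppose $E$ is generated by the regions $C$ belonging to $e_1,\dots,e_{n-1}$, and put $e=e_n$. Each $C$ is preserved by $e$ and by $\bar e$. So $D(e)=e\cdot E$ is generated by the regions $C\cap D(e)$, and $D(e)^\perp=\bar e\cdot E$ is generated by the regions $C\cap D(e)^\perp$. By Lemma~\ref{lem:complement}(i), $D(e)$ and $D(e)^\perp$ generate $E$.
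\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
Call $x\in E$ a \emph{test element} if its support consists of $0$ and some odd numbers. Let $Z$ be the set of sequences $(x_n)$ of test elements, modulo eventual equality, such that for each idempotent $e\in T$, either $x_n\in D(e)$ for all large $n$, or $x_n\in D(e)^\perp$ for all large $n$.

Let $t\in T$ act on those $z=(x_n)$ that are eventually in $D(t)$, by $tz=(\rho(t)x_n)$. The terms of $tz$ are test elements by Lemma~\ref{lem:rho}. To see that $tz\in Z$, take an idempotent $e$ and put $f=t^*et$, so that $D(f)=D(et)$. If $x_n\in D(f)$, then $\rho(t)x_n\in D(e)$. If $x_n\in D(f)^\perp$ and $y\in D(e)$, then $t^*\cdot y=t^*e\cdot y\subseteq D(f)$ by Lemma~\ref{lem:sharp}, and so $\rho(t)x_n\perp y$ by~\eqref{eq:adjoint}. We thus have a homomorphism $T\to\I(Z)$, and words act on $Z\times\N$.

For even $i$, let $z^{(i)}$ be the sequence $(\sigma^{0i}x_n\sigma^{0i})$, modulo eventual equality, with $z^{(0)}=z$. The only even number in the support of its terms is $i$, so $z^{(i)}$ determines $(z,i)$. We claim that, for a word $w$ with even indices and for even $i$,
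\begin{equation}\label{eq:equivariant}
w(z,i)=(z_1,k)\quad\Longrightarrow\quad wz^{(i)}w^{-1}=z_1^{(k)}.
\end{equation}
It is enough to check letters, and transpositions are clear. So by symmetry take $w=\tau_t^{02}$. If $i\neq0,2$, then $w$ and the terms of $z^{(i)}$ have disjoint supports, and commute. Let $i=2$. If $tz$ is defined, then $\tau_t^{02}\sigma^{02}$ represents $j(t)$ and is fresh for every test element, so $wz^{(2)}w^{-1}=(tz)^{(0)}$. If not, then $x_n\in D(t)^\perp$ for large $n$, and $x_n$ commutes with $\tau_{t^*}^{02}$, which lies in $D(t)$ by (b). Conjugating by $\sigma^{02}$ shows that $w$ fixes $z^{(2)}$. The case $i=0$ follows from the case $i=2$, because $\tau_t^{02}=\tau_{t^*}^{20}$. This proves~\eqref{eq:equivariant}.

Now let $w$ be any word. Renaming the indices other than $0$, we may assume that they are even. By~\eqref{eq:equivariant}, $w$ fixes $Z\times\{0\}$ just when, for each $(x_n)\in Z$, it commutes with $x_n$ for all large $n$. This is so if $w\in H$. Suppose that $w\notin H=E^\perp$, and enumerate the idempotents of $T$ as $e_1,e_2,\dots$. By Lemma~\ref{lem:atoms}, one of the regions belonging to $e_1,\dots,e_n$ contains an element not orthogonal to $w$. This element is not in $H$, so it has a copy $x_n$ which is a test element, and $x_n$ does not commute with $w$. A diagonal subsequence of $(x_n)$ lies in $Z$, and so $w$ does not fix $Z\times\{0\}$.
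\end{proof}

\begin{Thm}\label{thm:reversible}
If $S$ is finitely covered and finitely presented as a Boolean inverse monoid, then it has a reversible basis.
\end{Thm}
\begin{proof}
Let $T$ be a finite cover, with a finite monoid presentation on generators $\A=\A^*$. We impose three finite sets of equations, all true in $\Gamma_\infty$.

First, for $t\in\A$ and $g=\tau_{t^*}^{02}\sigma^{02}$, we require that $2\notin\supp(g\tau_t^{01}g^{-1})$. This holds in $\Gamma_\infty$, where the element in question is $\tau(t^*t)^{01}$. It gives condition (b) of Proposition~\ref{prop:space}.

Second, to a product $t_1\cdots t_m$ of generators attach the word
\[(\tau_{t_1}^{01}\sigma^{01})(\tau_{t_2}^{02}\sigma^{02})\cdots(\tau_{t_m}^{0m}\sigma^{0m}).\]
Its corner is $t_1\cdots t_m$, and its class in the train of a realisation is the product of the classes $[\tau_{t_k}\sigma^{01}]$. The words $w_1,w_2$ attached to the two sides of a defining relation of $T$ therefore have the same corner. We choose $h$ as in Lemma~\ref{lem:words}(ii) and require that $w_2^{-1}hw_1\in H$. Then $[w_1]=[w_2]$, which gives condition (a).

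Third, $S$ is the quotient of $\Bool(T)$ by finitely many relations $s_1=s_2$. For each of them, apply Lemma~\ref{lem:words}(ii) to $\Bool(T)$ to find words $w_1,w_2$ with corners $s_1,s_2$. Over $S$ these corners agree, and we again choose $h$ and require that $w_2^{-1}hw_1\in H$.

Let $E$ be a realisation satisfying these equations, and take $Z$ from Proposition~\ref{prop:space}. Each word $w_2^{-1}hw_1$ of the third kind fixes $Z\times\{0\}$, so $w_1$ and $w_2$ have the same corner over $\I(Z)$. Hence $\Bool(T)\to\I(Z)$ factors through $S$. A word that fixes sheet $0$ in $\Gamma_\infty$ thus fixes $Z\times\{0\}$, and so has its value in $H$.
\end{proof}

\section{Finitely based varieties}\label{sec:varieties}

In this section we compare reversible bases with ordinary ones. Fix a generating family $\A$. For $t\in\A$, let $t(x_0,x_1)$ be the binary operation of $\mathbb T_S$ obtained by restricting $\tau(t)^{01}$ to sheet $0$.

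If $A$ is any set with binary operations indexed by $\A$, then words act on the right of $A^\N$. The letter $\sigma^{ij}$ exchanges two coordinates, and $\tau_t^{ij}$ replaces $(a_i,a_j)$ by $(t(a_i,a_j),t^*(a_j,a_i))$. Each coordinate $(x\cdot w)_i$ is a term in the variables $x$. By induction on $w$, the operation of $\mathbb T_S$ that it denotes is the restriction $w|_i$ of $w$ to sheet $i$.

A term without repeated variables is a coordinate of $x\cdot w$ for some word $w$, by induction on the term. So every $n$-ary term has the form $(x\alpha\cdot w)_i$, where $\alpha\colon\N\to\{0,\dots,n-1\}$ and $x\alpha=(x_{\alpha(k)})_{k\in\N}$. This term denotes the $G$-map $\alpha\circ w|_i$. Every $G$-map is an embedding followed by some $\alpha$, so by Lemma~\ref{lem:words}(i) the operations $t(x_0,x_1)$ generate $\mathbb T_S$.

\begin{Prop}\label{prop:based}
If $S$ has a reversible basis, then $\V_S$ is finitely based.
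\end{Prop}
\begin{proof}
An equation between words amounts to finitely many identities, one for each index used. Take those coming from the reversible basis and from the equations $\tau_t^2=1$. They hold in $\V_S$. Let $A$ satisfy them; we show that $A$ satisfies every identity of $\V_S$.

By Lemma~\ref{lem:sheeted}, the letters acting on $A^\N$ generate a realisation. So a word $w$ that fixes sheet $i$ in $\Gamma_\infty$ commutes on $A^\N$ with $\sigma^{ib}$ for large $b$, whence $(a\cdot w)_i=a_i$. It follows that, for any word $w$, the element $(a\cdot w)_i$ depends only on $a$ and the embedding $y=w|_i$. Write it as $\dbr y(a)$. By Lemma~\ref{lem:words}(i), this defines $\dbr y$ for every embedding $y\colon X\to X\times\N$.

If $y$ avoids sheet $k$, then $\sigma^{kb}y=y$ for large $b$, so $\dbr y(a)$ does not depend on $a_k$. For $g\in\Gamma_\infty$, put $(a\cdot g)_i=\dbr{g|_i}(a)$. Replacing $g$ by a word that agrees with it on the sheets met by $y$, we find that $\dbr y(a\cdot g)=\dbr{gy}(a)$. Thus $\Gamma_\infty$ acts on $A^\N$.

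We claim that, for an idempotent $e\in S$, the element $\tau(e)^{01}$ fixes every tuple with $a_0=a_1$. It commutes with $\sigma^{01}$, so it acts as $(a_0,a_1)\mapsto(e(a_0,a_1),e(a_1,a_0))$ for some binary function $e$. From $\tau(e^c)^{01}=\tau(e)^{01}\sigma^{01}$ we get $e^c(x,y)=e(y,x)$. Since $\tau(e)^{01}$ commutes with $\tau(e^c)^{12}$, comparing coordinate $0$ gives the first of the identities
\[e(x,e(z,y))=e(x,y),\qquad e(e(x,z),y)=e(x,y),\]
and exchanging $e$ with $e^c$ gives the second. For $b=e(a,a)$ they yield $e(b,b)=b$. But $e(b,b)=a$, because $\tau(e)^{01}$ is an involution. So $b=a$, as claimed.

Now suppose that two terms denote the same operation. We may write them as $\dbr{y_1}(x\alpha)$ and $\dbr{y_2}(x\alpha)$, with a common $\alpha$, where $y_1$ and $y_2$ land in disjoint sets of sheets. Then $\alpha y_1=\alpha y_2$. Partition $X$ according to the sheets $p$ and $q$ in which $y_1$ and $y_2$ land. On a non-empty piece, both are given by the same $s\in S$, and $\alpha(p)=\alpha(q)$. The product $\ell$ of the corresponding elements $\tau(ss^*)^{pq}$ satisfies $\ell y_1=y_2$, and by the claim it fixes every tuple $a\alpha$. Hence $\dbr{y_2}(a\alpha)=\dbr{y_1}(a\alpha\cdot\ell)=\dbr{y_1}(a\alpha)$.
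\end{proof}

\begin{Thm}\label{thm:basis}
If $S$ is finitely covered, then the following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is finitely presented as a Boolean inverse monoid;
\item $S$ has a reversible basis;
\item $\V_S$ is finitely based.
\end{enumerate}
\end{Thm}
\begin{proof}
After Theorem~\ref{thm:reversible} and Proposition~\ref{prop:based}, it remains to deduce (i) from (iii). Write $S$ as a directed colimit of finitely presented Boolean inverse monoids $S_\lambda$, all with the same finite generating family. The operations $t(x_0,x_1)$ generate $\mathbb T_S$ and each $\mathbb T_{S_\lambda}$, and have a finite set of defining identities in $\mathbb T_S$. An equality of two $G$-maps amounts to finitely many equations in $S$, so these identities already hold in some $\mathbb T_{S_\lambda}$. Then $\mathbb T_{S_\lambda}\to\mathbb T_S$ is injective. An element $s$ can be recovered from the binary operation $\tau(s)^{01}|_0$, so $S_\lambda\to S$ is injective too, and hence an isomorphism.
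\end{proof}

\section{Finitely presented full groups}\label{sec:groups}

In this section we pass between $\Gamma_\infty$ and $\Gamma$, and prove the main theorem. We assume throughout that $G$ is \emph{purely infinite}~\cite{M15}: each clopen $U\subseteq X$ admits two embeddings into itself with disjoint images.

\subsection{Big sets}
Call a clopen set \emph{big} if $X$ embeds in it. For clopen $W\subseteq X$, let $\Gamma(W)$ be the group of elements of $\Gamma$ that fix $X\setminus W$.

\begin{Lemma}\label{lem:big}
\begin{enumerate}[(i)]
\item Given big sets $U_1,\dots,U_n\subseteq X$, there are disjoint big sets $V_i\subseteq U_i$ such that each $U_i\setminus\bigcup_kV_k$ is big.
\item If $a,b\colon U\to W$ are embeddings whose images have big complements in $W$, then $ga=b$ for some $g\in\Gamma(W)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), each atom $Q$ of the Boolean algebra generated by the $U_i$ contains disjoint copies $Q^0,\dots,Q^n$ of itself. Let $V_i$ be the union of the $Q^i$ for $Q\subseteq U_i$. The sets $Q^0$ provide the big remainders.

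For (ii), work in the commutative monoid of isomorphism classes of compact open subsets of $X\times\N$. We have $n[X]\leqslant[X]$ for all $n$. So if $x$ and $y$ are big classes, then $x=y+z$ for a big class $z$, and hence the big classes form a group. Add $[X]$ to both sides of $[W\setminus aU]+[U]=[W\setminus bU]+[U]$ and cancel. We find that the two complements are isomorphic, and this gives $g$.
\end{proof}

For big $C$ and $W$, let $\K(C,W)$ be the simplicial complex whose simplices are the finite sets of embeddings $C\to W$ with disjoint images whose union has a big complement in $W$. Complexes of this kind are familiar from homological stability~\cite{SW,Li3}.

\begin{Lemma}\label{lem:complex}
The complex $\K(C,W)$ is connected and simply connected.
\end{Lemma}
\begin{proof}
Given vertices $a_1,a_2$, apply Lemma~\ref{lem:big}(i) to the sets $W\setminus a_iC$, and choose embeddings $c_i\colon C\to V_i$. Then $a_1,c_1,c_2,a_2$ is a path. Given a loop with vertices $a_i$, apply the lemma to the sets $W\setminus(a_iC\cup a_{i+1}C)$, and again choose $c_i\colon C\to V_i$. The triangles $\{a_i,a_{i+1},c_i\}$ and $\{a_{i+1},c_i,c_{i+1}\}$ give a homotopy to the loop with vertices $c_i$, which lies in a single simplex.
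\end{proof}

From now on, $\Lambda$ is a group with $\Gamma'\leqslant\Lambda\leqslant\Gamma$, and $\Lambda(W)=\Lambda\cap\Gamma(W)$. An embedding $u\colon X\to X$ induces an isomorphism $\varphi_u\colon\Gamma\to\Gamma(uX)$, given by $\varphi_u(g)=ugu^*\vee(uu^*)^c$.

\begin{Lemma}\label{lem:commutator}
\begin{enumerate}[(i)]
\item In Lemma~\ref{lem:big}(ii) we may take $g\in\Gamma(W)'$.
\item Each $\varphi_u$ induces the identity on $\Gamma/\Gamma'$, so that $\varphi_u(\Lambda)=\Lambda(uX)$.
\item If $C\subseteq W$ and $W\setminus C$ are big, then $\Lambda(W)$ is transitive on the ordered simplices of $\K(C,W)$ of each dimension. It is generated by $\Lambda(W\setminus C)$ and any element reversing an edge at the vertex given by the inclusion of $C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $\Lambda=\Gamma$, part (iii) follows from Lemma~\ref{lem:big}(ii) and the connectedness of $\K(C,W)$. An edge can be reversed by the involution that exchanges its two ends and fixes the rest. So, for big $W$, the group $\Gamma(W)$ is generated by elements that fix a big subset of $W$.

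By Lemma~\ref{lem:big}(ii), each such element is conjugate in $\Gamma(W)$ into $\Gamma(V)$, for any big $V\subseteq W$. Thus $\Gamma(W)=\Gamma(W)'\,\Gamma(V)$, and taking $V=W\setminus aU$ proves (i). If $g\in\Gamma(U)$ with $X\setminus U$ big, then the restriction of $u$ to $U$ extends to some $k\in\Gamma$, and $\varphi_u(g)=kgk^{-1}$. This proves (ii). Finally, (i) gives (iii) for every $\Lambda$.
\end{proof}

We fix embeddings $u,r\colon X\to X$ such that, with $A=X\setminus uX$, we have $rX\subseteq A$ and $A\setminus rX$ is big. By Lemma~\ref{lem:commutator}(i) there are $c,d\in\Gamma'$ with
\[cu=u^2,\qquad du=r.\]
Then $\varphi_u^2(g)=c\varphi_u(g)c^{-1}$ and $\varphi_r(g)=d\varphi_u(g)d^{-1}$ for all $g\in\Gamma$.

\subsection{From reversible bases to groups}
The first of these equations makes $\varphi_u$ idempotent up to conjugacy. We exploit this as in the finite presentation of Thompson's group $F$ by Freyd and Heller~\cite{FrH}.

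\begin{Prop}\label{prop:togroup}
If $S$ has a reversible basis and $\Lambda/\Gamma'$ is finitely generated, then $\Lambda$ has a finitely presented central extension.
\end{Prop}
\begin{proof}
Identify sheet $i$ with $u^irX\subseteq X$. This gives an injective homomorphism $\iota\colon\Gamma_\infty\to\Gamma$. It restricts to $\varphi_r$ on $\Gamma$, and it turns the shift of sheets into $\varphi_u$. Let $\gamma$ be the involution that exchanges $A$ with $uA$ by means of $u$. Adjoining finitely many involutions to $\Lambda$ enlarges it by a finite index, and the conclusion passes to subgroups of finite index. So we may assume that $\Lambda$ contains $\gamma$, $\iota(\sigma^{01})$ and the elements $\iota(\tau(t)^{01})$ for $t\in\A$.

\emph{Finite generation.} The elements $\iota(\sigma^{i,i+1})=\varphi_u^i\iota(\sigma^{01})$ with $i\geqslant1$ are conjugate under powers of $c$. So a finitely generated subgroup of $\Lambda$ contains the image under $\iota$ of every word, and hence contains $\varphi_r(\Gamma')$ by Lemma~\ref{lem:words}(iii). With finitely many more generators it contains $\varphi_r(\Lambda)$, $d$ and $\gamma$. It then contains $\varphi_u(\Lambda)$, and is all of $\Lambda$ by Lemma~\ref{lem:commutator}(iii).

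\emph{A relative presentation.} The group $\Lambda$ acts on the simply connected complex $\K(A,X)$, transitively on ordered simplices of each dimension. The inclusion of $A$ has stabiliser $\varphi_u(\Lambda)$. The edge joining it to $u|_A$ is reversed by $\gamma$, and has the finitely generated pointwise stabiliser $\varphi_u^2(\Lambda)$. By Brown's presentation theorem~\cite[Theorem~1]{Brown}, $\Lambda$ is therefore the quotient of the free product $\varphi_u(\Lambda)*\langle\gamma\rangle$ by a finite set $Q$ of relations.

\emph{The extension.} Let $F$ be the free group on a finite generating set $\X$ of $\Lambda$, and lift $\varphi_u$ to an endomorphism $\psi$ of $F$. Choose lifts $c,d,\gamma\in F$ of the elements with those names, and lifts $\sigma_0$ and $\tau_t$ of $\iota(\sigma^{01})$ and $\iota(\tau(t)^{01})$. Put $\sigma_i=\psi^i(\sigma_0)$ and $\chi(x)=d\psi(x)d^{-1}$, so that $\chi$ lifts $\varphi_r$. We read permutations as products of the $\sigma_i$. For each $x\in\X$, choose a word $w_x$ that agrees with $x\in\Gamma$ on sheet $0$. Let $R$ be the following finite set of relations, in which $x$ ranges over $\X$. All of them are true in $\Lambda$.
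\begin{enumerate}[(R1)]
\item $\psi^2(x)=c\psi(x)c^{-1}$.
\item $\sigma_0^2=(\sigma_0\sigma_1)^3=1$; the elements $\sigma_0$ and $\tau_t$ commute with $\psi^2(\X)$; and $\chi(\X)$ commutes with $\psi(\X)$.
\item The commutation relations of Lemma~\ref{lem:sheeted} for $Y=\chi(\X)\cup\{\tau_t:t\in\A\}$; the equations defining a realisation; and those of the reversible basis.
\item $\chi(x)^{-1}w_x$ commutes with $\sigma^{0b}$, for one index $b>0$ not used in $w_x$.
\item $\gamma$ commutes with $\sigma^{02}\chi(x)\sigma^{02}$.
\item The relations $Q$, written in $\psi(\X)$ and $\gamma$; and an expression for each $x$ in terms of $\psi(\X)$ and $\gamma$.
\end{enumerate}
Let $E$ be the quotient of $F$ by $R$ and $\psi(R)$. By (R1), each relator in $\psi^2(R)$ is conjugate in $E$ to one in $\psi(R)$. So $\psi$ and $\chi$ descend to endomorphisms of $E$. Let $N$ be the kernel of $E\to\Lambda$. We show that $N$ is central.

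Applying powers of $\psi$ to (R2), we see that the $\sigma_i$ satisfy the Coxeter relations, and so define a homomorphism $\Sigma\to E$. By (R2) again, each $\tau_t$ is supported by $\{0,1\}$, and each element of $\chi(E)$ by $\{0\}$. By (R3), the subgroup generated by $\Sigma$, $\chi(E)$ and the $\tau_t$ is a realisation satisfying the reversible basis. By (R4), $w_x=\chi(x)h_x$ with $h_x\in H$, and $h_x$ commutes with $\chi(E)$.

Let $k\in N$. Write it as a product of elements $x^{\pm1}$, and let $w$ be the corresponding product of the words $w_x^{\pm1}$. Then $w\in\chi(k)H$. In $\Gamma_\infty$ the word $w$ fixes sheet $0$, so $w\in H$, and thus $\chi(k)\in H$. Hence $\chi(k)$ has empty support. In particular it equals $\sigma^{02}\chi(k)\sigma^{02}$, and so commutes with $\gamma$ by (R5). It commutes with $\psi(E)$ by (R2), and is therefore central by (R6). Its conjugate $\psi(k)$ is central too.

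Finally, (R6) shows that $E/\psi(N)$ is generated by $\gamma$ and an image of $E/N\cong\varphi_u(\Lambda)$, and that these satisfy $Q$. So the projection $E/\psi(N)\to\Lambda$ has a surjective section, and $N=\psi(N)$ is central.
\end{proof}

\subsection{From groups to monoids}

\begin{Prop}\label{prop:tomonoid}
If $\Lambda$ has a finitely presented central extension, then $S$ is finitely presented as a monoid.
\end{Prop}
\begin{proof}
Every $a\in S$ has the form $u^*gu$ with $g\in\Gamma'$. Indeed, the image of the embedding $ua\vee r(a^*a)^c$ has a big complement, so this embedding equals $gu$ for some $g\in\Gamma'$. In particular, choose $b\in\Gamma'$ with $u^*bu=uu^*$.

Let $E\to\Lambda$ be a central extension, with a finite presentation on generators $\X$. Choose products $\psi(x)$ of generators lifting the elements $\varphi_u(x)$, and choose lifts of $b$, $c$ and $d$. By Lemma~\ref{lem:commutator}(iii), $\Lambda(A)$ is generated by $\varphi_r(\Lambda)$ and one more element. So there is a finite set $\mathcal H\subseteq E$, containing the elements $d\psi(x)d^{-1}$, whose image generates $\Lambda(A)$. Let $\tilde S$ be the monoid obtained from $E$ by adjoining generators $u,v$ and the relations
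\begin{gather*}
vu=1,\qquad ux^{\pm1}=\psi(x)^{\pm1}u,\qquad x^{\pm1}v=v\psi(x)^{\pm1},\qquad hu=u,\qquad vh=v,\\
u^2=cu,\qquad v^2=vc^{-1},\qquad uv=vbu,
\end{gather*}
for $x\in\X$ and $h\in\mathcal H$. This monoid is finitely presented, and $v\mapsto u^*$ defines a surjection $\tilde S\to S$. We show that it is injective.

Suppose a product $z$ of generators is trivial in $\Lambda$. The corresponding product $\psi(z)$ is also trivial in $\Lambda$, and so central in $E$. It therefore equals $d\psi(z)d^{-1}$, which lies in the group generated by $\mathcal H$. In $\tilde S$ we get $z=vuz=v\psi(z)u=vu=1$. So $E\to\tilde S$ factors through $\Lambda$, and the relations hold with $x$ any element of $\Lambda$ and $h$ any element of $\Lambda(A)$.

Write $\varphi=\varphi_u$. The elements $vgu$ with $g\in\Lambda$ include $g=v\varphi(g)u$, $u=vcu$ and $v=vc^{-1}u$. They are closed under products, since
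\[vg_1u\cdot vg_2u=vg_1vbug_2u=vc^{-1}\varphi(g_1)b\varphi(g_2)cu.\]
So they exhaust $\tilde S$. Moreover $vgu=vc^{-1}\varphi(g)cu$, and $c^{-1}\varphi(g)c$ fixes the big set $c^{-1}A\subseteq A$. We may therefore always take $g$ to fix this set.

Let $g_1,g_2$ be two such elements with $u^*g_1u=u^*g_2u=a$ in $S$. The embeddings $g_1u$ and $g_2u$ agree on $\dom a$, and carry its complement into $A\setminus c^{-1}A$. By Lemma~\ref{lem:commutator}(i), there is $h\in\Lambda(A)$ with $hg_1u=g_2u$ in $S$. Then $k=g_2^{-1}hg_1$ fixes $uX$, so $k\in\Lambda(A)$. In $\tilde S$ we conclude that $vg_2u=vg_2ku=vhg_1u=vg_1u$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{thm:main}
For a purely infinite ample groupoid with compact unit space, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma'$ has a finitely presented central extension;
\item $S$ is finitely presented as a monoid;
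\item $S$ is finitely covered and finitely presented as a Boolean inverse monoid;
\item $S$ is finitely covered and $\V_S$ is finitely based;
\item $S$ has a reversible basis.
\end{enumerate}
A group $\Lambda$ with $\Gamma'\leqslant\Lambda\leqslant\Gamma$ is finitely presented if, and only if, these conditions hold and $\Hom_1(\Lambda)$ and $\Hom_2(\Lambda)$ are finitely generated.
\end{Thm}
\begin{proof}
Proposition~\ref{prop:tomonoid} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:additive} gives (ii)$\Rightarrow$(iii). Theorem~\ref{thm:basis} gives (iii)$\Leftrightarrow$(iv) and (iii)$\Rightarrow$(v). Proposition~\ref{prop:togroup} gives (v)$\Rightarrow$(i).

If $\Lambda$ is finitely presented, then its first two homology groups are finitely generated, and (ii) holds by Proposition~\ref{prop:tomonoid}. Conversely, suppose that (v) holds and that these homology groups are finitely generated. Then $\Lambda/\Gamma'$ is finitely generated, so Proposition~\ref{prop:togroup} gives a finitely presented central extension $E\to\Lambda$, with kernel $N$. The exact sequence $\Hom_2(\Lambda)\to N\to\Hom_1(E)$ shows that $N$ is finitely generated. So $\Lambda$ is finitely presented.
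\end{proof}

\begin{Cor}\label{cor:minimal}
Suppose also that $G$ is minimal, and that its homology groups $\Hom_0(G)$, $\Hom_1(G)$ and $\Hom_2(G)$ are finitely generated. Then the conditions of Theorem~\ref{thm:main} are equivalent to $\Gamma$ being finitely presented, and also to $\Gamma'$ being finitely presented.
\end{Cor}
\begin{proof}
By~\cite[Theorems~A and~B and \S6]{Li3}, there is a connective spectrum $\mathbb K$ with homology $\Hom_*(G)$, such that $\Gamma$ has the homology of $\Omega_0^\infty\mathbb K$ and $\Gamma'$ has the homology of its universal cover. By the Hurewicz theorem modulo finitely generated groups, $\pi_i\mathbb K$ is finitely generated for $i\leqslant2$. Hence so are the first two homology groups of both spaces.
\end{proof}

\section{Applications}

In this section we give some uses of condition (iii) of Theorem~\ref{thm:main}. We drop the standing assumption of pure infiniteness.

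\subsection{Products}

\begin{Prop}\label{prop:product}
Let $G_1$ and $G_2$ have finitely covered monoids of bisections $S_1$ and $S_2$. Then the monoid of $G_1\times G_2$ is finitely covered. It is finitely presented as a Boolean inverse monoid just when $S_1$ and $S_2$ both are.
\end{Prop}
\begin{proof}
A compact open bisection of the product is a finite orthogonal join of rectangles, and any two such expressions have a common refinement. So the monoid $S_1\otimes S_2$ of the product is universal for commuting pairs of homomorphisms out of $S_1$ and $S_2$. It is covered by the product of two finite covers. It is presented by presentations of $S_1$ and $S_2$, together with the relations saying that two $*$-closed generating sets commute.

Conversely, write $S_1$ as a directed colimit of surjections between finitely presented $S_\lambda$. If $S_1\otimes S_2$ is finitely presented, then some $S_\lambda\otimes S_2\to S_1\otimes S_2$ is invertible. As $S_\lambda$ embeds in $S_\lambda\otimes S_2$, we get $S_\lambda\cong S_1$. The same applies to $S_2$.
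\end{proof}

In particular, by Corollary~\ref{cor:minimal} and the K\"unneth formula~\cite{M16}, the minimal purely infinite groupoids with finitely presented full group and finitely generated homology in degrees at most $2$ are closed under products.

\begin{Cor}\label{cor:topos}
Suppose that $S$ is finitely covered and that $\V_S$ is a topos. Then $\V_S$ is finitely based if, and only if, the topological full group of $G\times\mathfrak O_2$ is finitely presented.
\end{Cor}
\begin{proof}
The monoid of the Cuntz groupoid $\mathfrak O_2$ is covered by the polycyclic monoid on generators $s_0,s_1$. It is obtained from this by identifying the zero with $0$ and imposing $s_0s_0^*\vee s_1s_1^*=1$. Since $G$ is minimal, $G\times\mathfrak O_2$ is minimal and purely infinite. Its homology vanishes by the K\"unneth formula, because that of $\mathfrak O_2$ does~\cite{M16}. Now combine Theorem~\ref{thm:basis}, Proposition~\ref{prop:product} and Corollary~\ref{cor:minimal}.
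\end{proof}

\begin{Ex}
The groupoid of a finitely generated self-similar group, whose variety is described in~\cite{G2}, is always finitely covered. To see this, lift the restrictions of the generators to get a self-similar action of a free group. The associated inverse monoid consists of $0$ and the elements $s_pgs_q^*$, for finite strings $p,q$ and group elements $g$. It is presented by the finitely many rules that rewrite products of generators into this form. So this variety is finitely based just when the commutator subgroup of the R\"over--Nekrashevych group has a finitely presented central extension.
\end{Ex}

\begin{Ex}
The finite cover cannot be left out of Theorem~\ref{thm:main}(iii). The monoid of the groupoid $\mathbb Z\ltimes\{0,1\}^{\mathbb Z}$ is the Boolean inverse monoid freely generated by a unit and an idempotent. So the monoid $S$ of its product with $\mathfrak O_2$ is finitely presented as a Boolean inverse monoid. If $S$ were finitely presented as a monoid, the argument of Lemma~\ref{lem:additive} would show that its rational Steinberg algebra is finitely presented. But this algebra is the tensor product of a Leavitt algebra with $\mathbb Q[\mathbb Z/2\wr\mathbb Z]$. Since the lamplighter group is not finitely presented, it is the colimit of a sequence of non-injective surjections between finitely generated algebras, and so is not finitely presented either.
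\end{Ex}

\subsection{Artin monoids}
Let $P$ be a finitely generated Artin monoid. It is cancellative, has no non-trivial units, and any two principal right ideals are either disjoint or meet in a principal right ideal. Its \emph{left inverse hull} $T$ consists of $0$ and the partial bijections $pq^*\colon qx\mapsto px$, which are distinct for distinct pairs $(p,q)$. The monoid $T$ acts on the space $\Omega$ of filters of non-zero idempotents. The \emph{boundary groupoid} is the restriction of the resulting groupoid to the closure $\partial\Omega$ of the maximal filters~\cite{Li1}. As far as we know, the next result is not among the known applications of~\cite{Li2}.

\begin{Thm}\label{thm:artin}
If $P$ is irreducible and not of spherical type, then the topological full group of its boundary groupoid is finitely presented, and so is its commutator subgroup. The associated variety is a finitely based topos.
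\end{Thm}
\begin{proof}
By~\cite{DDH}, there is a finite set $\mathcal F\subseteq P$ that contains the generators and is closed under right divisors and under those least common right multiples that exist. For $a,b\in\mathcal F$, we therefore have either $a^*b=0$ or $a^*b=a_1b_1^*$ in $T$, with $a_1,b_1\in\mathcal F$. These rules rewrite any product of elements of $\mathcal F\cup\mathcal F^*$ as $0$ or as some $pq^*$, since each use lowers the number of pairs in which a starred factor precedes an unstarred one. Together with the laws for $0$, a finite presentation of $P$ on the generators $\mathcal F$, and its adjoint, they give a finite monoid presentation of $T$.

By~\cite[Theorem~C]{Li1}, the compact operators form the only non-trivial ideal of the reduced $C^*$-algebra of the groupoid on $\Omega$. So the only non-trivial open invariant subset of $\Omega$ is the orbit of the isolated filter $\{P\}$. It follows that $\partial\Omega$ is the complement of this orbit, and that the boundary groupoid $G$ is minimal. The isolated filter is the only point outside the ranges of the generators $a$ of $P$. So $S$ is obtained from $\Bool(T)$ by identifying the zero of $T$ with $0$ and imposing $\bigvee_aaa^*=1$. Thus condition (iii) of Theorem~\ref{thm:main} holds.

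Since $P$ is not spherical, it has two elements with no common right multiple, and these embed $\partial\Omega$ in itself with disjoint images. The ranges of elements of $P$ form a neighbourhood basis at each maximal filter. So every non-empty clopen subset of $\partial\Omega$ is big, and $G$ is purely infinite.

Finally, the non-zero idempotents of $T$ form one orbit with trivial stabilisers. By~\cite[Example~3.10]{Mil}, the groupoid on $\Omega$ therefore has the homology of a point. So does its restriction to the open orbit. The long exact sequence of this open invariant subset shows that $\Hom_*(G)$ is finitely generated, and Corollary~\ref{cor:minimal} applies.
\end{proof}

\end{document}
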